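# Completing the expressiveness picture for asynchronous hyperlogics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bozzelli, Peron and Sánchez gave an almost complete comparison of the logics for asynchronous hyperproperties and left two conjectures. We prove both in stronger forms. First, the stutter-invariant hyperproperties definable in Context HyperLTL are exactly the Boolean combinations of one-trace sentences without the next operator. Second, no logic with a prefix of trace quantifiers subsumes FO[<,E], whatever its quantifier-free part is. We then determine all inclusions among eight hyperlogics. We also show that satisfiability of Asynchronous HyperLTL is $\Sigma^1_2$-complete, closing a gap left by Regaud and Zimmermann in 2026, and that past modalities add no expressive power to Context HyperLTL.

## 1. Known and new results

We compare the following logics:

- HyperLTL;
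- its asynchronous variants A-HyperLTL [BCBFS21], HyperLTL$_S$ and HyperLTL$_C$ [BPS21];
- the fixpoint calculus $H_\mu$ [GMO21];
- the equal-level logics FO[<,E] [FZ17] and S1S[E] [CFHH19];
- generalized HyperLTL with stuttering and contexts [BBST24], written GHyperLTL here.

We write $L\le M$ if every sentence of $L$ has an equivalent sentence in $M$.

### Previous results

The following inclusions are known. See [BPS22], [BBST24] and the summary in [RZ26, Fig. 1].

$$
\begin{aligned}
&\text{HyperLTL}\ \le\ \text{HyperLTL}_S,\ \text{HyperLTL}_C,\ \text{FO}[<,E];\\
&\text{A-HyperLTL},\ \text{HyperLTL}_S,\ \text{HyperLTL}_C\ \le\ H_\mu;\\
&\text{HyperLTL}_S,\ \text{HyperLTL}_C,\ \text{FO}[<,E]\ \le\ \text{GHyperLTL};\\
&\text{FO}[<,E]\ \le\ \text{S1S}[E].
\end{aligned}\tag{1}
$$

The main result of Bozzelli, Peron and Sánchez [BPS22] is an almost complete comparison of the first seven logics. Among other things, they prove:

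- **(K1)** HyperLTL $\not\le$ A-HyperLTL.
- **(K2)** HyperLTL$_C$ $\not\le$ HyperLTL$_S$.
- **(K3)** None of A-HyperLTL, HyperLTL$_S$ and HyperLTL$_C$ is subsumed by S1S[E].

They end with two conjectures, which to my knowledge have remained open.

1. HyperLTL$_C$ cannot express that all traces are stuttering equivalent. Hence it subsumes neither A-HyperLTL nor HyperLTL$_S$.
2. The inability of HyperLTL to relate unboundedly many traces at one instant [BMP15] extends to $H_\mu$. Hence $H_\mu$ is incomparable with FO[<,E] and with S1S[E].

They also show that single-trace satisfiability of A-HyperLTL is $\Sigma^1_1$-hard, and that HyperLTL$_C$ *with past* captures FO[<,+] on single traces. Regaud and Zimmermann [RZ26] show that A-HyperLTL satisfiability is $\Sigma^1_1$-complete for existential trajectories. For universal trajectories they show that it is $\Sigma^1_1$-hard and in $\Sigma^1_2$.

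### New results

**Theorem 1.** Among the eight logics, $L\le M$ holds if and only if it follows from (1) by reflexivity and transitivity. In particular:

- A-HyperLTL, HyperLTL$_S$ and HyperLTL$_C$ are pairwise incomparable;
- $H_\mu$ is incomparable with each of FO[<,E], S1S[E] and GHyperLTL.

The first conjecture follows from an exact characterization. The logic $\mathrm{FO}_+$, defined in Section 2, is first-order logic over traces and time points with addition on time. It subsumes both HyperLTL$_C$ and FO[<,E].

**Theorem 2.** For a hyperproperty $P$ the following are equivalent.

1. $P$ is stutter-invariant and definable in $\mathrm{FO}_+$.
2. $P$ is stutter-invariant and definable in HyperLTL$_C$.
3. $P$ is a Boolean combination of sentences $\exists x.\,\theta(x)$, where $\theta$ is an LTL formula without the next operator.

The second conjecture follows from a statement about arbitrary relations on traces. Let $\mathrm{Meet}$ be the hyperproperty "there is $n\ge1$ such that $p$ holds at position $n$ of every trace". Up to negating $p$, this is the property used in [BMP15].

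**Theorem 3.** Let $R_1,\dots,R_s$ be arbitrary $k$-ary relations on traces, with $k\ge1$. There are sets $T\in\mathrm{Meet}$ and $T'\notin\mathrm{Meet}$, each of $k+1$ ultimately constant traces, such that the induced structures $(T;R_1,\dots,R_s)$ and $(T';R_1,\dots,R_s)$ are isomorphic.

Both conjectured separations hold already with one atomic proposition and over finite Kripke structures (Corollaries 9 and 10). We also sharpen the two single-trace results of [BPS22].

**Theorem 4.** Satisfiability and single-trace satisfiability are $\Sigma^1_2$-complete for A-HyperLTL and for $H_\mu$. Hardness holds for A-HyperLTL sentences $\forall x\forall y\forall z.\,\mathsf A\psi$, whether trajectories must be fair (as in [BPS22]) or not (as in [RZ26]).

**Theorem 5.** The following define the same hyperproperties:

- HyperLTL$_C$;
- HyperLTL$_C$ with past modalities;
- the $\mathrm{FO}_+$ sentences $Q_1x_1\cdots Q_kx_k.\,\chi$ in which the $x_i$ are trace variables and $\chi$ has only time quantifiers.

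In particular, HyperLTL$_C$ without past captures exactly FO[<,+] on single traces.

## 2. Preliminaries

Let $\Sigma=2^{AP}$, where $AP$ is finite and $p\in AP$. A *trace* is an element of $\Sigma^\omega$. Models are nonempty sets of traces, and a *hyperproperty* is a class of models. Every finite model consisting of ultimately constant traces is the trace set of a finite Kripke structure.

**Stuttering.** A *stuttering expansion* of a trace $\pi$ repeats each letter a finite positive number of times. Let $\pi^\circ$ be the subsequence of $\pi$ at the positions $n$ such that $\pi(n)\ne\pi(n+1)$ or $\pi$ is constant from $n$ on. Then $\pi$ is a stuttering expansion of $\pi^\circ$. Two traces are *stuttering equivalent*, written $\pi\approx\rho$, exactly when $\pi^\circ=\rho^\circ$.

For models, write $T\approx T'$ if they meet the same $\approx$-classes. A hyperproperty is *stutter-invariant* if it is closed under $\approx$.

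**Temporal logics.** A HyperLTL sentence is a prefix of trace quantifiers followed by an LTL formula over atoms $a[x]$, with $a\in AP$. Each variable points to a position of its trace, initially $0$. We abbreviate $\bigwedge_{a\in AP}(a[x]\leftrightarrow a[y])$ by $\mathrm{same}(x,y)$. The variants are as follows.

- HyperLTL$_C$ adds modalities $\langle C\rangle$, where $C$ is a nonempty set of variables. A temporal operator advances, in lockstep, only the variables of the innermost enclosing context. The initial context contains all variables.
- In HyperLTL$_S$, temporal operators carry a finite set $\Gamma$ of LTL formulas. One step moves each variable to the next position where some formula of $\Gamma$ changes its truth value, or by one position if there is none.
- In A-HyperLTL the prefix is followed by $\mathsf E\psi$ or $\mathsf A\psi$, which quantify over *trajectories*. A trajectory is an infinite sequence of nonempty sets of variables, saying which variables advance at each step. Unless stated otherwise it must be *fair*: each variable advances infinitely often.
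- GHyperLTL allows contexts, $\Gamma$-relativized future and past operators with $\Gamma$ a finite set of formulas of LTL with past, and trace quantifiers anywhere.
- $H_\mu$ is effectively equivalent to a prefix of trace quantifiers followed by an alternating multi-tape parity automaton [GMO21]. The translation of A-HyperLTL into this formalism is effective [BPS22, §3.1].

The hyperproperty $\mathrm{StEq}$, "all traces are stuttering equivalent", is defined by $\forall x\forall y.\,\mathsf G_{AP}\,\mathrm{same}(x,y)$ in HyperLTL$_S$. It is defined by $\forall x\forall y.\,\mathsf E\,\mathsf G\,\mathrm{same}(x,y)$ in A-HyperLTL.

**Predicate logics.** FO[<,E] and S1S[E] are first-order and monadic second-order logic over $T\times\mathbb N$. The relation $<$ orders the positions within a trace, and $E$ relates points with the same time coordinate.

The logic $\mathrm{FO}_+$ is first-order logic over the two-sorted structure $(T,\mathbb N)$. Its atoms are $t<t'$, $t+t'=t''$ and $a(x,t)$, the last meaning $a\in x(t)$. It is the hypertrace logic of [BFHNO22] extended with addition.

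Equality of traces is definable in $\mathrm{FO}_+$, so FO[<,E] $\le\mathrm{FO}_+$. HyperLTL$_C$, with or without past, also translates into $\mathrm{FO}_+$. One keeps a time variable for each trace variable and writes out the semantics. For example, $\psi_1\mathsf U\psi_2$ in context $C$ at positions $\bar t$ becomes
$$\exists d\,\big(\psi_2(\bar t+_Cd)\wedge\forall d'<d\ \psi_1(\bar t+_Cd')\big),$$
where $+_C$ adds to the coordinates in $C$. This translation introduces only time quantifiers.

**Standard tools.** For finite or infinite words, $u\equiv_qv$ means that $u$ and $v$ satisfy the same FO[<] sentences of quantifier rank at most $q$. This relation has finitely many classes, each of them definable. It is characterized by the $q$-round Ehrenfeucht–Fraïssé game and is compatible with concatenation. Moreover, $u^n\equiv_qu^{n+1}$ for every finite word $u$ and all large $n$.

We use two further theorems on infinite words.

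- FO[<] and LTL are effectively equivalent [Kam68, GPSS80].
- An LTL-definable language closed under $\approx$ is definable without the next operator [PW97].

## 3. Stutter-invariant properties

The idea is to stutter the traces so that they change letters at very sparse and pairwise different times. Addition then gives no information beyond the order of the changes, and we are free to choose that order.

### 3.1 Removing addition

A *schedule* is a structure $D=(\mathbb N,<,\sim,(P_a)_{a\in\Sigma})$ in which every number has exactly one label $a\in\Sigma$, and $\sim$ is an equivalence relation whose classes are all infinite. Put $e(n)=(n+1)!$.

A class $\{n_0<n_1<\cdots\}$ *spells* the trace $\sigma$ for which $\sigma(j)$ is the label of $n_j$. Its *timed trace* equals $\sigma(0)$ on $[0,e(n_1))$ and equals $\sigma(j)$ on $[e(n_j),e(n_{j+1}))$ for $j\ge1$. The timed trace is a stuttering expansion of $\sigma$. Let $T(D)$ be the set of timed traces of all classes.

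**Lemma 6.** For every $\mathrm{FO}_+$ sentence $\varphi$ there is a first-order sentence $\varphi^*$ in the vocabulary of schedules such that, for all schedules $D$,
$$T(D)\models\varphi\iff D\models\varphi^*.$$

This is a form of the known collapse of addition to order on sparse sets [BILST05, Sch07]. We give a direct proof using Cooper's test points [Coo72].

*Proof.* We use an auxiliary language with *index variables*, ranging over $D$, and *integer variables*, ranging over $\mathbb Z$. A term is an integer linear combination of $1$, integer variables, and expressions $e(n)$ with $n$ an index variable. The atoms are:

- the atoms of $D$, on index variables;
- $t\ge0$ and $d\mid t$, for terms $t$ and constants $d\ge1$.

*Step 0: translation.* Replace each time variable of $\varphi$ by an integer variable constrained to be nonnegative. Replace each trace variable $x$ by an index variable $n_x$, which represents the timed trace of its class. The atom $a(x,t)$ becomes the statement that some $n\sim n_x$ satisfies all of the following:

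- the label of $n$ contains $a$;
- $e(n)\le t$, or $n$ is the least element of its class;
- no $n'\sim n$ with $n'>n$ has $e(n')\le t$.

The resulting sentence holds for $D$ exactly when $T(D)\models\varphi$.

*Step 1: eliminating integer quantifiers.* Working from the inside out, it suffices to treat $\exists z\,\alpha$, where $z$ is an integer variable and $\alpha$ contains only index quantifiers.

Multiply the atoms containing $z$ by positive constants, including the modulus in a divisibility atom, so that $z$ always has coefficient $\pm M$ for one $M\ge1$. Replace $Mz$ by $z$ and add the conjunct $M\mid z$. Now every atom containing $z$ has the form $z\le t$, $z\ge t$ or $d\mid z+t$, where $t$ does not contain $z$.

Let $t_1,\dots,t_h$ be the terms compared with $z$, together with the term $0$. Let $N\ge1$ be a common multiple of the moduli. Fix values for the free variables of $\exists z\,\alpha$. Let $S\subseteq\mathbb Z$ be the set of values taken by $t_1,\dots,t_h$ when the integer variables have their fixed values and *all* index variables range over $\mathbb N$. The set $S$ is nonempty.

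Suppose $z\equiv z'\pmod N$, and $z-s$ and $z'-s$ have the same sign for every $s\in S$. Then every atom has the same truth value at $z$ and at $z'$, under every assignment of the index variables. Hence $\alpha(z)\iff\alpha(z')$.

Every $z$ has such a $z'$ within distance $N$ of $S$. Indeed, take a point $s\in S$ nearest to $z$, and move $z$ towards $s$ in steps of $N$ as long as the distance exceeds $N$. No point of $S$ is reached or crossed. Therefore
$$\exists z\,\alpha\iff\bigvee_{j\le h}\ \bigvee_{|c|\le N}\exists\bar n'\ \alpha[z:=t_j'+c],$$
where $t'_j$ is $t_j$ with its index variables renamed to fresh variables $\bar n'$. The right-hand side has only index quantifiers.

*Step 2: eliminating arithmetic atoms.* The sentence now has no integer variables. Its arithmetic atoms are $t\ge0$ and $d\mid t$, with $t=c+\sum_ja_je(n_j)$. For one such atom, put $B=|c|+\sum_j|a_j|$ and choose $K>B$, with $K\ge d$ in the second case.

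We claim that the truth value of the atom depends only on the order and equality relations among the $n_j$ and on the numbers $\min(n_j,K)$. For $d\mid t$ this holds because $d\mid e(n)$ whenever $n\ge K$.

For $t\ge0$, collect the summands with equal indices. If every index $n\ge K$ has total coefficient zero, the stated data determine the value of $t$. Otherwise let $n\ge K$ be the largest index with nonzero total coefficient. The rest of $t$ has absolute value at most $B\,e(n-1)<e(n)$, so $t$ has the sign of that coefficient. This proves the claim.

The stated data have finitely many possible values, and each value is definable in $(\mathbb N,<)$. So each arithmetic atom can be replaced by a formula over $<$. The result is $\varphi^*$. ∎

### 3.2 Replacing traces independently

The next lemma is classical, and its proof is the merging argument of [Tho81].

**Lemma 7.** For every $q$ there is $r$ with the following property. If $\sigma\equiv_r\tau$ are traces, then $\sigma=u_0u_1\cdots$ and $\tau=v_0v_1\cdots$ for nonempty finite words with $u_j\equiv_qv_j$ for all $j$.

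*Proof.* By Ramsey's theorem, every trace lies in a set $UV^\omega$, where $U$ and $V$ are $\equiv_q$-classes of nonempty finite words and $VV\subseteq V$. There are finitely many such sets. It suffices to show that each is FO[<]-definable, and to let $r$ be the largest quantifier rank needed.

We claim that $w\in UV^\omega$ if and only if there is $a$ with $w[0,a)\in U$ such that infinitely many $b>a$ satisfy
$$w[a,b)\in V\quad\text{and}\quad w[a,c)\equiv_qw[b,c)\ \text{ for some }c>b.$$
This condition is first-order. It is necessary: take $a,b,c$ among the cut points of the factorization and use $VV\subseteq V$.

For sufficiency, choose witnesses $b_1<c_1<b_2<c_2<\cdots$. Appending $w[c_j,b_{j+1})$ to both sides of the $j$-th equivalence gives
$$w[b_j,b_{j+1})\equiv_qw[a,b_{j+1})\in V.$$
So the cut points $a,b_1,b_2,\dots$ show that $w\in UV^\omega$. ∎

**Proposition 8.** For every $\mathrm{FO}_+$ sentence $\varphi$ there is $r$ with the following property. Let $I$ be nonempty and at most countable, and let $\sigma_i\equiv_r\tau_i$ be traces for $i\in I$. Then there are stuttering expansions $\sigma_i'$ of $\sigma_i$ and $\tau'_i$ of $\tau_i$ such that
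$$\{\sigma_i':i\in I\}\models\varphi\iff\{\tau_i':i\in I\}\models\varphi.$$

*Proof.* Let $q$ be the quantifier rank of $\varphi^*$, and take $r$ from Lemma 7. Write $\sigma_i=u_{i,0}u_{i,1}\cdots$ and $\tau_i=v_{i,0}v_{i,1}\cdots$ with $u_{i,j}\equiv_qv_{i,j}$.

Enumerate $I\times\mathbb N$ in order type $\omega$ so that $(i,j)$ always precedes $(i,j+1)$. Form a schedule $D$ by concatenating the blocks $u_{i,j}$ in this order. Two positions are $\sim$-equivalent when their blocks have the same $i$. Form $D'$ in the same way from the blocks $v_{i,j}$. The class with index $i$ spells $\sigma_i$ in $D$ and $\tau_i$ in $D'$. Let $\sigma_i'$ and $\tau_i'$ be the corresponding timed traces.

Duplicator wins the $q$-round game on $D$ and $D'$. She answers a move in block $(i,j)$ inside block $(i,j)$ of the other structure, following a winning strategy for $u_{i,j}\equiv_qv_{i,j}$. These strategies preserve labels, and order and equality inside each block. The order between different blocks and the relation $\sim$ depend only on the block indices, so they are preserved too.

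Thus $D\models\varphi^*\iff D'\models\varphi^*$, and Lemma 6 finishes the proof. ∎

### 3.3 Proof of Theorem 2

The sentences in item 3 are stutter-invariant. Their prenex forms belong to HyperLTL, and HyperLTL $\le$ HyperLTL$_C$ $\le\mathrm{FO}_+$. This gives $3\Rightarrow2\Rightarrow1$.

For $1\Rightarrow3$, let $\varphi$ define $P$ and take $r$ from Proposition 8. Call the $\equiv_r$-class of $\pi^\circ$ the *type* of $\pi$. There are finitely many types.

The traces of a given type form a set closed under $\approx$. This set is FO[<]-definable: relativize a definition of the $\equiv_r$-class to the definable set of positions that form $\pi^\circ$. Hence it is defined by an LTL formula without the next operator. It therefore suffices to show that two models $T,T'$ in which the same types occur agree on $\varphi$.

By the downward Löwenheim–Skolem theorem, $(T,\mathbb N)$ has a countable elementary substructure that contains $\mathbb N$ and one trace of each type occurring in $T$. The same holds for $T'$. So we may assume that $T$ and $T'$ are at most countable.

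Let $I$ be the set of pairs $(\pi,\rho)\in T\times T'$ of equal type. It projects onto both $T$ and $T'$. For $i=(\pi,\rho)$ put $\sigma_i=\pi^\circ$ and $\tau_i=\rho^\circ$. Proposition 8 gives models $T_1\approx T$ and $T_1'\approx T'$ that agree on $\varphi$. By stutter-invariance, $T$ and $T'$ agree on $\varphi$. ∎

If $T$ and $T'$ are finite, so are $I$, $T_1$ and $T_1'$. So Theorem 2 also holds when invariance and definability are both restricted to finite models.

**Corollary 9 (the first conjecture).** No sentence of $\mathrm{FO}_+$, and hence none of HyperLTL$_C$, defines $\mathrm{StEq}$. This holds even on models with at most two traces, all ultimately constant, over $AP=\{p\}$.

*Proof.* Given $\varphi$, take $r$ from Proposition 8. Let $\rho_n=(\emptyset\{p\})^n\emptyset^\omega$, and choose $n$ with $\rho_n\equiv_r\rho_{n+1}$. Apply the proposition to $\sigma_1=\sigma_2=\tau_1=\rho_n$ and $\tau_2=\rho_{n+1}$. The two resulting models agree on $\varphi$. The first is in $\mathrm{StEq}$ and the second is not. ∎

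## 4. No prenex logic subsumes FO[<,E]

The following counting argument is of the kind used for addressing functions in simultaneous-message communication complexity [BGKL03].

**Proof of Theorem 3.** Choose $m\ge2$ so large that
$$s\,k\,(km+1)^{k-1}<m^k.$$
Identify the positions $1,\dots,m^k$ with the points of the grid $\{1,\dots,m\}^k$. Define two kinds of traces, in which no proposition other than $p$ ever holds.

- For $1\le j\le k$ and $1\le a\le m$, the trace $\alpha_{j,a}$ has $p$ exactly at the grid points $c$ with $c_j=a$.
- For a subset $S$ of the grid, the trace $\beta_S$ has $p$ exactly at position $0$ and at the points of $S$.

All these traces are distinct and ultimately constant. Let $A$ be the set of the $km$ traces $\alpha_{j,a}$.

Consider the $k$-tuples over $A\cup\{*\}$ in which the placeholder $*$ occurs. There are at most $k(km+1)^{k-1}$ of them. The *profile* of $S$ records, for each such tuple and each $R_i$, whether $R_i$ holds when $\beta_S$ is substituted for $*$.

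A profile has fewer than $m^k$ bits, and there are $2^{m^k}$ sets $S$. So two different sets $S,S'$ have the same profile. After exchanging them if necessary, pick $c\in S\setminus S'$. Put
$$T=\{\beta_S,\alpha_{1,c_1},\dots,\alpha_{k,c_k}\},\qquad T'=\{\beta_{S'},\alpha_{1,c_1},\dots,\alpha_{k,c_k}\}.$$
The only position at which all the $\alpha_{j,c_j}$ have $p$ is $c$. Hence $T\in\mathrm{Meet}$ and $T'\notin\mathrm{Meet}$.

The bijection that sends $\beta_S$ to $\beta_{S'}$ and fixes the other traces is an isomorphism. Tuples without $\beta_S$ are unchanged, and tuples with $\beta_S$ are covered by the equality of profiles. ∎

**Corollary 10 (the second conjecture).** $\mathrm{Meet}$ is definable in FO[<,E]. It is not definable by any sentence $Q_1x_1\cdots Q_kx_k.\,R(x_1,\dots,x_k)$ with $R$ an arbitrary relation on traces, even over finite Kripke structures with $AP=\{p\}$. In particular, FO[<,E] $\not\le H_\mu$.

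*Proof.* $\mathrm{Meet}$ is defined by
$$\exists x\,\big(\exists z\,(z<x)\wedge\forall y\,(E(x,y)\to P_p(y))\big).$$
The truth of a prenex sentence in $T$ depends only on the isomorphism type of $(T;R)$, so Theorem 3 applies. ∎

The size $k+1$ is optimal. On models with at most $k$ traces, $\mathrm{Meet}$ is defined by $\forall x_1\cdots\forall x_k.\,\mathsf{XF}\bigwedge_ip[x_i]$.

Since Theorem 3 gives an isomorphism, the corollary also holds if the prefix may contain counting quantifiers or quantifiers over subsets of the model.

## 5. Trajectories simulate two-tape automata

A *two-tape Büchi automaton* $\mathcal A$ over disjoint alphabets $\Sigma_1,\Sigma_2$ is a finite nondeterministic automaton whose transitions read a finite word from each tape. It accepts $(u,v)\in\Sigma_1^\omega\times\Sigma_2^\omega$ if some run from the initial state reads all of $u$ and all of $v$ and visits accepting states infinitely often. Let $R(\mathcal A)$ be the set of accepted pairs.

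By splitting transitions and removing empty ones in the usual way, we may assume that each transition reads exactly one letter from exactly one tape. We use two theorems of Finkel.

- **(F1)** Deciding whether $R(\mathcal A)=\Sigma_1^\omega\times\Sigma_2^\omega$ is $\Pi^1_2$-complete [Fin09].
- **(F2)** For some $\mathcal A$, the set $R(\mathcal A)$ is not Borel [Fin03].

As in [BPS22], we make the moves of a trajectory visible with a proposition $\#$. Choose $AP\ni\#$ and a surjection $2^{AP\setminus\{\#\}}\to\Sigma_1\times\Sigma_2$. Each position of a trace then carries a $\Sigma_1$-letter and a $\Sigma_2$-letter.

A position $n$ of $\pi$ is *marked* if $\#$ has different truth values at $n$ and $n+1$. The trace is *live* if it has infinitely many marked positions. The letters at the marked positions of a live trace $\pi$ form a pair $(u_\pi,v_\pi)\in\Sigma_1^\omega\times\Sigma_2^\omega$.

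Every pair $(u,v)$ arises from a live trace $f(u,v)$: put $\#$ at the even positions, and a fixed code of $(u(n),v(n))$ at position $n$. The map $f$ is continuous.

Along a trajectory, a variable $h$ *ticks* when the formula $\mathrm{tick}_h:=(\#[h]\leftrightarrow\neg\mathsf X\#[h])$ holds. This happens exactly when $h$ advances from a marked position.

**Lemma 11.** From $\mathcal A$ one can compute a quantifier-free HyperLTL formula $\theta(x,y,z)$ with the following properties. Every trajectory satisfying $\theta$ is fair. If $x,y,z$ are all bound to a live trace $\pi$, then some trajectory satisfies $\theta$ if and only if $(u_\pi,v_\pi)\in R(\mathcal A)$.

*Proof.* The variables $x$ and $y$ will read the two tapes, and $z$ will announce the transitions in unary.

Number the transitions $\delta_1,\dots,\delta_s$, and let $a_j$ be the letter read by $\delta_j$. With a new letter $\star$, let $L$ be the set of words
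$$\star^{j_0}a_{j_0}\,\star^{j_1}a_{j_1}\cdots$$
such that $\delta_{j_0}\delta_{j_1}\cdots$ is a path from the initial state that visits accepting states infinitely often. The language $L$ is FO[<]-definable. Indeed, the blocks $\star^ja_j$ have bounded length, and the conditions concern only the first block, consecutive blocks, and the infinite occurrence of certain blocks.

Suppose that along a trajectory each variable ticks infinitely often and no two variables tick at the same step. The *log* of the trajectory has one letter for each ticking step:

- the current $\Sigma_1$-letter of $x$, if $x$ ticks;
- the current $\Sigma_2$-letter of $y$, if $y$ ticks;
- $\star$, if $z$ ticks.

Let $\theta$ say that each variable ticks infinitely often, no two tick together, and the log is in $L$. This is a first-order property of the sequence of letter triples seen along the trajectory: relativize the definition of $L$ to the ticking steps. So it can be effectively written in LTL. It clearly forces fairness.

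If a trajectory satisfies $\theta$, the $\Sigma_1$-letters of its log form $u_\pi$ and the $\Sigma_2$-letters form $v_\pi$. So the log describes an accepting run on $(u_\pi,v_\pi)$.

Conversely, take an accepting run on this pair and process the corresponding word of $L$ letter by letter. For a letter in $\Sigma_1$, advance $x$ alone until it has ticked once. Do the same with $y$ for a letter in $\Sigma_2$, and with $z$ for $\star$. This is always possible because $\pi$ is live. The resulting trajectory has the given word as its log and satisfies $\theta$. ∎

**Proof of Theorem 4.** *Lower bound.* Put
$$\varphi_{\mathcal A}=\forall x\forall y\forall z.\ \mathsf A\big(\mathsf{GF}(\mathrm{tick}_x\vee\mathrm{tick}_y\vee\mathrm{tick}_z)\wedge\neg\theta\big).$$
Consider a model $\{\pi\}$. In any trajectory, fair or not, some variable advances infinitely often. So the first conjunct holds on every trajectory if $\pi$ is live, and on none otherwise. By Lemma 11, under either convention on fairness,
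$$\{\pi\}\models\varphi_{\mathcal A}\iff\pi\text{ is live and }(u_\pi,v_\pi)\notin R(\mathcal A).$$

Thus $\varphi_{\mathcal A}$ has a single-trace model exactly when $R(\mathcal A)\ne\Sigma_1^\omega\times\Sigma_2^\omega$. Its prefix is universal, so it has a model exactly when it has a single-trace model. By (F1), both problems are $\Sigma^1_2$-hard. Hardness passes to $H_\mu$ by the effective translation.

*Upper bound.* For satisfiability of A-HyperLTL this is in [RZ26], and the same argument covers the other cases. A satisfiable prenex sentence has an at most countable model, obtained by closing one trace under Skolem functions. So we existentially quantify a sequence of traces and Skolem functions on their indices. We then require the quantifier-free part to hold for every index tuple consistent with these functions.

- For $\mathsf E\psi$, we also existentially quantify one trajectory for each tuple.
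- For $\mathsf A\psi$, we universally quantify a trajectory.
- For an alternating automaton, we existentially quantify one run tree for each tuple, and universally quantify a branch.

In each case the remaining condition is arithmetical, uniformly in the sentence. This gives a $\Sigma^1_2$ definition. For single-trace satisfiability, add the condition that all traces in the sequence are equal. ∎

**Corollary 12.** A-HyperLTL $\not\le$ GHyperLTL, even on single-trace models.

*Proof.* Take $\mathcal A$ from (F2), and let
$$X=\{\pi:\{\pi\}\models\forall x\forall y\forall z.\,\mathsf E\theta\}.$$
By Lemma 11, $f^{-1}(X)=R(\mathcal A)$. Since $f$ is continuous, $X$ is not Borel.

Now fix a GHyperLTL formula, a context, and positions for the variables. We show by induction on the formula that the set of $\pi$ for which it holds in $\{\pi\}$ is Borel. Atoms and Boolean connectives are immediate. A trace quantifier only sets the position of one variable to $0$.

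Formulas of LTL with past define Borel sets at each position. So, for fixed position tuples $\bar i,\bar j$ and fixed $n$, the statement "$n$ forward (or backward) $\Gamma$-steps lead from $\bar i$ to $\bar j$" is a Borel condition on $\pi$. Each temporal operator combines such conditions with the sets for its subformulas by countable unions and intersections. This completes the induction, so no GHyperLTL sentence defines $X$. ∎

## 6. Proof of Theorem 1

We need one more observation:

- **(K4)** S1S[E] $\not\le$ GHyperLTL.

An S1S[E] sentence can say that for every set $X$ of points, some trace has $p$ exactly at the time points that occur in $X$. This sentence is satisfiable, and all its models are uncountable.

On the other hand, every satisfiable GHyperLTL sentence has an at most countable model (see also [RZ25]). Its semantics is first-order over $(T,\mathbb N)$ expanded by the countably many relations "$j$ is the $n$-th $\Gamma$-successor (or $\Gamma$-predecessor) of $i$ on trace $x$". So the Löwenheim–Skolem theorem applies. This proves (K4).

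Now suppose that $L\le M$ does not follow from (1). By inspection of (1), $M$ is subsumed by one of the logics $M_0$ in the row for $L$ below. The result in parentheses, together with (1), shows that $L\not\le M_0$. Hence $L\not\le M$.

| $L$ | Logics $M_0$ that do not subsume $L$ |
|---|---|
| HyperLTL | A-HyperLTL (K1) |
| A-HyperLTL | GHyperLTL (Cor. 12); S1S[E] (K3) |
| HyperLTL$_S$ | A-HyperLTL (K1); HyperLTL$_C$ (Cor. 9); S1S[E] (K3) |
| HyperLTL$_C$ | A-HyperLTL (K1); HyperLTL$_S$ (K2); S1S[E] (K3) |
| FO[<,E] | $H_\mu$ (Cor. 10) |
| S1S[E] | $H_\mu$ (Cor. 10); GHyperLTL (K4) |
| $H_\mu$ | A-HyperLTL (K1); GHyperLTL (Cor. 12); S1S[E] (K3) |
| GHyperLTL | $H_\mu$ (Cor. 10); S1S[E] (K3) |

This proves Theorem 1. ∎

## 7. Proof of Theorem 5

By the translation in Section 2, it remains to express a sentence $Q_1x_1\cdots Q_kx_k.\,\chi$ in HyperLTL$_C$ without past. View the traces bound to $x_1,\dots,x_k$ as one word $w\in(\Sigma^k)^\omega$. Then $\chi$ is an FO[<,+] sentence about $w$.

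In [BPS22], past modalities are used to test whether two positions are equal. We test equality of suffixes instead, and treat separately the words for which this loses information.

Write $a\simeq b$ if the suffixes of $w$ at positions $a$ and $b$ are equal. This is a congruence of $(\mathbb N,+)$. Let $M_w$ be the quotient $\mathbb N/{\simeq}$, equipped with

- the induced addition $\oplus$;
- the order $\preceq$ that compares the least elements of two classes;
- predicates $P_\gamma$ for $\gamma\in\Sigma^k$, where $P_\gamma([a])$ means $w(a)=\gamma$.

The theorem follows from the next two lemmas.

**Lemma 13.** For every FO[<,+] sentence $\chi$ there is a first-order sentence $\xi$ such that $w\models\chi\iff M_w\models\xi$ for all $w$.

*Proof.* If $w$ is not ultimately periodic, then $\simeq$ is equality and $M_w$ is just $w$ with order and addition. So $\chi$ itself works. This case is recognized in $M_w$ by the absence of a largest element. It remains to find one sentence that works for all ultimately periodic $w$.

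Let $\mu\ge0$ and $\lambda\ge1$ be the least preperiod and the least period of $w$. Then $a\simeq b$ if and only if either $a=b$, or $a,b\ge\mu$ and $\lambda\mid a-b$.

Let $m$ be the least positive multiple of $\lambda$ with $m\ge\mu$. Then $w=uv^\omega$ with $|u|=|v|=m$. If $\mu>0$ then $m<\mu+\lambda$, and if $\mu=0$ then $m=\lambda$. In both cases $0,\dots,m-1$ are the least elements of distinct classes, and $m\not\simeq j$ for $0<j<m$.

Let $B_w$ be the structure on $\{0,\dots,m-1\}$ with the order, the ternary relation $a+b=c$, and predicates for the letters $u(a)$ and $v(a)$.

*The structure $B_w$ is definable in $M_w$, by formulas independent of $w$.* The idempotents of $\oplus$ are $[0]$ and $[m]$, and they coincide exactly when $\mu=0$. So $\varepsilon=[m]$ is definable as the $\preceq$-largest idempotent.

The set $\{[0],\dots,[m-1]\}$ equals $\{a:a\prec\varepsilon\}$ if $\varepsilon\ne[0]$, and equals all of $M_w$ otherwise. Its order is $\preceq$. The letters $u(a)$ and $v(a)$ are the letters of $[a]$ and of $\varepsilon\oplus[a]$.

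For $a,b<m$, we have $a+b<m$ exactly when there is no $b'$ with $0<b'\le b$ and $[a]\oplus[b']=\varepsilon$. For $c<m$, the relation $a+b=c$ is the conjunction of this condition and $[a]\oplus[b]=[c]$.

*The truth of $\chi$ in $w$ is a first-order property of $B_w$.* This is a decomposition in the style of Feferman and Vaught [FV59]. Write each position as $t=qm+a$, with $q\in\mathbb N$ and $0\le a<m$.

The order on positions is the lexicographic order on pairs $(q,a)$. The letter at $t$ is $u(a)$ if $q=0$, and $v(a)$ otherwise. The equation $t_1+t_2=t_3$ is equivalent to
$$(q_1+q_2=q_3\ \wedge\ a_1+a_2=a_3)\ \vee\ (q_1+q_2+1=q_3\ \wedge\ a_1+a_2=a_3+m).$$
The relation $a_1+a_2=a_3+m$ is definable in $B_w$. It says that there are $b,c$ such that $a_1+b$ is the largest element, $b+a_3=c$, and $a_2$ is the successor of $c$.

So every atom is equivalent to a finite disjunction of formulas $\alpha(\bar q)\wedge\beta(\bar a)$, where $\alpha$ is a formula over $(\mathbb N,<,+)$ and $\beta$ is a formula over $B_w$. Neither formula depends on $w$.

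This form is preserved by Boolean operations, using disjunctive normal form. It is preserved by existential quantification, because
$$\exists q\,\exists a\,(\alpha\wedge\beta)\iff(\exists q\,\alpha)\wedge(\exists a\,\beta).$$
For the sentence $\chi$, the formulas $\alpha$ are sentences about $(\mathbb N,<,+)$, and we replace them by their truth values. What remains is a sentence about $B_w$, and hence a sentence about $M_w$. ∎

**Lemma 14.** For every first-order sentence $\xi$, the hyperproperty $Q_1x_1\cdots Q_kx_k.\,(M_w\models\xi)$ is definable in HyperLTL$_C$.

*Proof.* A *head* is a tuple $h=(h_1,\dots,h_k)$ of fresh trace variables. For each head used below, we quantify its variables existentially after $Q_kx_k$ and add the top-level conjunct $\mathsf G\bigwedge_i\mathrm{same}(h_i,x_i)$. The variables of a head always move together, so a head is a pointer into $w$, initially at $0$. The formula
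$$\mathrm{eq}(h,h')=\langle h,h'\rangle\,\mathsf G\bigwedge_i\mathrm{same}(h_i,h'_i)$$
says that the positions of $h$ and $h'$ are $\simeq$-equivalent.

Write $\xi$ using $\neg,\wedge,\exists$ and the atoms $P_\gamma(a)$, $a\preceq b$ and $a\oplus b=c$. Equality is definable from $\preceq$. We may assume that different quantifiers bind different variables, that no quantifier is vacuous, and that $a$ and $b$ are different variables in each atom $a\oplus b=c$.

Give each occurrence of an atom its own fresh heads, as is done with variable copies in [BPS22]. Attach these heads to variables and translate the atom as follows.

| Atom | Heads | Translation |
|---|---|---|
| $P_\gamma(a)$ | $h$ attached to $a$ | "$h$ currently reads $\gamma$" |
| $a\oplus b=c$ | $h$ attached to both $a$ and $b$; $h'$ to $c$ | $\mathrm{eq}(h,h')$ |
| $a\preceq b$ | $h$ attached to $a$; $h'$ to $b$; $g$ to nothing | $\langle g\rangle\big(\neg\mathrm{eq}(g,h')\ \mathsf U\ \mathrm{eq}(g,h)\big)$ |

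Keep the Boolean connectives. Translate $\exists a$ by $\langle H_a\rangle\mathsf F$, where $H_a$ consists of the variables of all heads attached to $a$. This operator chooses an offset $n_a\in\mathbb N$, which represents the element $[n_a]$ of $M_w$.

When an atom is evaluated, each of its heads stands at the sum of the offsets of the variables to which it is attached. So the first two translations are correct. In the third, $g$ starts at $0$, and the formula says that $g$ reaches the class $[n_a]$ no later than the class $[n_b]$. This is the definition of $[n_a]\preceq[n_b]$.

By induction on $\xi$, the translation holds exactly when $M_w\models\xi$. ∎

Lemmas 13 and 14 prove Theorem 5. ∎
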